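\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\sw}{{\bf SW}}
\newcommand{\ssw}{{\bf sw}}
\newcommand{\tor}{{\mathcal T}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\si}{\sigma}
\newcommand{\pa}{\partial}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tors}{Tors}
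\DeclareMathOperator{\scal}{scal}
\newcommand{\pf}{\noindent{\bf Proof}\hspace{.3cm}}
\newcommand{\epf}{\hfill$\blacksquare$\medskip}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1}\hspace{.2cm}}

\begin{document}

\title{Seiberg-Witten invariants of non-orientable $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We define Seiberg-Witten invariants for closed non-orientable $3$-manifolds and prove that they coincide with the Reidemeister-Turaev torsion. This removes the orientability hypothesis from the theorem of Meng-Taubes, Turaev and Nicolaescu.
\end{abstract}

\section*{Introduction}

The link between monopoles and Reidemeister torsion was found in 1996 by Meng and Taubes \cite{MT}, for oriented $3$-manifolds with $b_1>0$. Turaev \cite{Tu3} refined it to individual $spin^c$ structures. Nicolaescu \cite{Ni} then settled the case $b_1=0$, where the Casson-Walker invariant enters. In his notation, the outcome is the identity $\sw^0_M=\tor^0_M$ for every closed {\em oriented} $3$-manifold $M$.

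Versions of this identity have since been proved for Heegaard Floer homology \cite{Ru}, for orbifolds \cite{Ch} and for cyclic branched covers \cite{LRS}, and real monopoles have been related to the Alexander polynomial \cite{Li}. All these results concern oriented spaces. The torsion, on the other hand, is defined without an orientation \cite{Tu1}. To our knowledge it has had no gauge theoretic counterpart in the non-orientable case.

In this paper we construct one, and we prove (Theorem \ref{th: main}) that
\[
\mbox{Seiberg-Witten invariant}\;=\;\mbox{Reidemeister-Turaev torsion}
\]
for every closed non-orientable $3$-manifold. The equality holds over $\bZ$, in each $spin^c$ structure, and in both chambers when $b_1=1$. Hence $\sw^0_M=\tor^0_M$ for {\em all} closed $3$-manifolds. Applying the oriented theorem to the orientation cover does not give this, because the torsion of the cover records only the product of the torsion of $M$ with its twist by the orientation character.

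To write the equations we twist the gauge group $U(1)$ by the orientation bundle. Gauge groups twisted by a double cover occur in Nakamura's $Pin^-(2)$-monopoles on oriented manifolds \cite{Na}. The spinors we use are familiar from the physics of time reversal \cite{Wi}. The Dirac operator is no longer complex linear, but it is skew-adjoint, and this is enough to give monopoles a sign.

The proof does not use the oriented theorem, and it has three parts. First we compute the invariant of a manifold fibered over the circle. The adiabatic picture behind this computation is due to Salamon \cite{Sa}; see also \cite{D1,Ma}. We avoid adiabatic gluing by deforming the equations until their solutions are exactly loops of vortices. Next we prove a gluing formula along tori. It uses a constant perturbation on the necks, an idea from \cite{MT,Ta}. Finally we show that $M$ has an open book whose binding consists of two homologous curves of infinite order. Cutting around the binding and regluing, in the manner of Floer's excision (see \cite{KM2}), turns $M$ into a fibered manifold together with a copy of $S^1\times S^2$.

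\bigskip

\noindent{\bf Basic Notations and Terminology } $M$ is a closed, connected, smooth $3$-manifold, and $H=H_1(M,\bZ)$ is written multiplicatively. We denote the real orientation bundle by $o$ and its integral lattice by $\bZ^o$, so that $H=H^2(M,\bZ^o)$. If $M$ is non-orientable then $b_1=1+b_2>0$. Formul{\ae} involving $*$ or $i$ are written in a local orientation and do not depend on it. We identify vectors with covectors, and $\Delta=d^*d$.

For a closed $1$-form $\theta$ we write $\theta(h)$ for its period on $h\in H$, and we set $\rho_\theta(h)=e^{-\theta(h)}$. The Novikov ring $\Lambda_\theta(H)$ consists of the series $\sum n_hh$, $n_h\in\bZ$, with finitely many nonzero terms in each region $\theta(h)\le C$.

\tableofcontents

\section{The Seiberg-Witten invariants of closed $3$-manifolds}

\subsection{$Spin^c$ structures and monopoles}
Fix a metric, and let $Cl(M)$ be the Clifford bundle with the relation $e^2=|e|^2$. For a local orthonormal frame, $i:=e_1e_2e_3$ is central and has square $-1$. It changes sign with the orientation of the frame. Thus the center of $Cl(M)$ is a bundle of fields $\bC^o=\bR\oplus i\,o$, and the fibers of $Cl(M)$ are isomorphic to $M_2(\bC)$.

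\begin{definition}
A $spin^c$ structure $\si$ on $M$ is an isomorphism class of Euclidean bundles $S$ of real rank $4$, with an action $c$ of $Cl(M)$ in which vectors act symmetrically.
\end{definition}

On an oriented manifold this is the usual notion, with Clifford multiplication $-ic$. Define a $1$-form $q(\phi,\psi)$ by $\lan q(\phi,\psi),e\ran=\lan c(e)\phi,\psi\ran$, and set $q(\phi)=q(\phi,\phi)$. Then
\[
|q(\phi)|=|\phi|^2,\qquad c(q(\phi))\phi=|\phi|^2\phi.
\]
A unit vector field $v$ determines a module $S_v$ with a section $\phi_v$ such that $q(\phi_v)=v$, uniquely up to unique isomorphism. The $\pm1$ eigenbundles of $c(v)$ are $\bC^o$ and $v^\perp$. Every other module has the form $S_v\otimes E_h$, where $E_h$ is the rank one $\bC^o$-module with Euler class $h\in H$. As in \cite{Tu2}, obstruction theory shows that $v\mapsto S_v$ identifies Turaev's Euler structures with $spin^c$ structures. We often write $v$ in place of $\si$.

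The gauge group consists of the unit sections of $\bC^o$. The Clifford connections $A$ form an affine space over $\Omega^1(M,o)$, with $\nabla_{A+a}=\nabla_A+ia$. Let $2iF_A$ be the curvature of $\det S$, let $c_1(\si)\in H$ be its Euler class, and put $B_A=*F_A$. This is an ordinary coclosed $1$-form, and
\begin{equation}
\int_M\lan B_A,\theta\ran=-\pi\,\theta(c_1(\si))\qquad\mbox{if $d\theta=0$}.
\label{eq: cw}
\end{equation}
The Dirac operator $D_A=\sum c(e_j)\nabla_j$ is skew-adjoint, and
\begin{equation}
D_A^*D_A=\nabla_A^*\nabla_A+\tfrac14\scal+c(B_A).
\label{eq: wz}
\end{equation}
Given a coclosed $1$-form $\omega$, a {\em monopole} is a solution of
\begin{equation}
B_A=q(\phi)-\omega,\qquad D_A\phi=0.
\label{eq: sw}
\end{equation}
Locally these are the usual equations, so elliptic regularity and unique continuation apply. From (\ref{eq: wz}) we get
\begin{equation}
\tfrac12\Delta|\phi|^2+|\nabla_A\phi|^2+\tfrac14\scal|\phi|^2+|\phi|^4=\lan\omega,q(\phi)\ran.
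\label{eq: max}
\end{equation}
The maximum principle bounds $|\phi|$, and then $|B_A|$, in terms of $\sup|\omega|$ and $\sup|\scal|$. As usual \cite{KM1}, this gives local $C^\infty$ compactness modulo gauge. For fixed $\omega$, only finitely many $\si$ carry monopoles.

\subsection{Signs}
Introduce a real function $\xi$ and set
\[
\cF(A,\xi,\phi)=\bigl(B_A-d\xi-q(\phi)+\omega,\;D_A\phi+\xi\phi\bigr).
\]
Since $d^*q(\phi)=-2\lan D_A\phi,\phi\ran$, a zero of $\cF$ satisfies $(\Delta+2|\phi|^2)\xi=0$. So the irreducible zeros (those with $\phi\not\equiv0$) have $\xi=0$ and are the irreducible monopoles.

We regard $\cF$ as a section, with values in $L^2$, over the Hilbert manifold of irreducible $L^2_1$ configurations modulo $L^2_2$ gauge transformations. We use the norm $|a|^2+\xi^2+2|\psi|^2$ on tangent vectors. The linearization at $(A,0,\phi)$, together with the slice condition, is
\[
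\cL_{A,\phi}(a,\xi,\psi)=\bigl(*da-d\xi-2q(\phi,\psi),\;-d^*a+2\lan i\phi,\psi\ran,\;D_A\psi+ic(a)\phi+\xi\phi\bigr).
\]
For a closed $1$-form $\theta$ put
\[
\cK_\theta(a,\xi,\psi)=\bigl(*(\theta\wedge a)+\xi\theta,\;-\lan\theta,a\ran,\;\psi\bigr).
\]
Then
\begin{equation}
\cL_{A,0}+\cK_\theta=\cE_\theta\oplus(D_A+1).
\label{eq: ref}
\end{equation}
In terms of the even form $-\xi+*a$, the first summand is
\[
\cE_\theta=d_\theta+d_\theta^*:\Omega^{ev}(M)\to\Omega^{odd}(M),\qquad d_\theta=d-\theta\wedge.
\]
Its kernel and cokernel are the even and odd parts of $H^*(M,\rho_\theta)$, and its index is $\chi(M)=0$. The second summand is invertible, because $D_A$ is skew-adjoint.

Fix a {\em homology orientation}, i.e.\ an orientation of $\det H^*(M,\bR)=\det\cE_0$. By continuity it orients the determinant lines of all the $\cE_\theta$, and of all compact perturbations of (\ref{eq: ref}), in a gauge invariant way. Each invertible operator of this kind thus has a sign. If $M$ is oriented then $D_A+m$ is complex linear for all real $m$, and we recover the usual rule.

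The following computation, checked in the Appendix, will control all our signs.

\begin{lemma}
Let $(A,\alpha)$ be a translation invariant configuration on a Riemannian product $\Sigma\times\bR$, with $\bR$-coordinate $z$, such that $c(dz)\alpha=\alpha$ and $D_A\alpha=0$. Write $D_A=c(dz)\pa_z+D_\Sigma$, and decompose $\psi=\psi^++\psi^-$ under $c(dz)$. Let $\Gamma$ be $+1$ on $(a|_\Sigma,\psi^+)$ and $-1$ on $(\xi,a_z,\psi^-)$. If $\gamma$ is the coefficient of $\pa_z$ in $\cL$, then
\[
\gamma^{-1}(\cL_{A,\alpha}+\lambda\cK_{dz})=\pa_z+\cH+\lambda\Gamma,\qquad
\cH=\begin{pmatrix}0&\Theta^*\\ \Theta&0\end{pmatrix},
\]
where the blocks refer to the eigenspaces of $\Gamma$. Moreover
\[
\|\Theta^*(\xi,a_z,\psi^-)\|^2=\int_\Sigma|d\xi|^2+|da_z|^2+2|D_\Sigma\psi^-|^2+2|\alpha|^2\bigl(\xi^2+a_z^2+2|\psi^-|^2\bigr).
\]
\label{lemma: model}
\end{lemma}

In particular $(\cH+\lambda\Gamma)^2=\cH^2+\lambda^2$. Suppose that $\Sigma=\bR^2$, $A$ is trivial and $\alpha$ is constant. Then $\Theta$ acts on each Fourier mode by a square matrix, so $\cH^2=\Delta+2|\alpha|^2$. The resulting constant coefficient operator on $\bR^3$ therefore satisfies
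\begin{equation}
(\cL+\lambda\cK)^*(\cL+\lambda\cK)=\Delta+2|\alpha|^2+\lambda^2.
\label{eq: mass}
\end{equation}

\subsection{The cases $b_1>1$ and $b_1=1$}
The next lemma is also proved in the Appendix.

\begin{lemma}
For generic $b\in\Omega^1(M,o)$, the operator $\cL$ is invertible at every irreducible monopole with perturbation $\omega+*db$. Generic paths of metrics and perturbations give regular parametrized moduli spaces. The first assertion also holds on the manifolds with cylindrical ends of \S\ref{ss: glue}, with $b$ decaying exponentially.
\label{lemma: trans}
\end{lemma}

By (\ref{eq: cw}), reducible monopoles exist only if $\int\lan\omega,\theta\ran=\pi\theta(c_1(\si))$ for all closed $\theta$. This wall has codimension $b_1$. Off the wall the zero set of $\cF$ is compact. The degree of $\cF$, which is the signed count of monopoles for generic $\omega$, is then locally constant in the metric and in $\omega$.

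Given $\theta$ with $[\theta]\ne0$, let $\ssw^\theta_M(\si)\in\bZ$ be this degree in the chamber
\[
\int_M\lan\omega,\theta\ran>\pi\,\theta(c_1(\si)),
\]
and set
\[
\sw^\theta_{M,\si}=\sum_{h\in H}\ssw^\theta_M(\si\otimes E_h)\,h\in\Lambda_\theta(H).
\]
Clearly
\begin{equation}
\sw^\theta_{M,\si\otimes E_h}=h^{-1}\sw^\theta_{M,\si}.
\label{eq: equiv}
\end{equation}
If $b_1>1$ the complement of the wall is connected, so $\sw^\theta_{M,\si}$ is independent of $\theta$ and lies in $\bZ[H]$. If $b_1=1$ there are two invariants, $\sw^{\pm\theta}_{M,\si}$.

\section{The Reidemeister-Turaev torsion}

\subsection{The refined torsion}
\label{ss: tor}
We recall Turaev's definition \cite{Tu1,Tu2} in its Morse theoretic form \cite{HL,Hu}. It requires no orientation of $M$.

Take a descending Morse-Smale gradient field. Let $(C_*,\pa)$ be its Morse complex on the maximal Abelian cover, a free complex over $\bZ[H]$. A homotopy from this field to a nonsingular field $v$ vanishes along a $1$-chain. This chain is homologous to a union of arcs joining the even critical points to the odd ones. Lifting the arcs gives bases of $C_{ev}$ and $C_{odd}$.

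The ring of fractions of $\bZ[H]$ is a sum of fields. In each of them the torsion is
\[
\tor_{M,v}=\det(\pa+\kappa:C_{ev}\to C_{odd})
\]
if the complex has a chain contraction $\kappa$, and it is $0$ otherwise.

The sign is fixed as follows. Ordered, oriented bases orient the determinant line of the cochain complex with coefficients in $\rho_\theta$. De Rham's theorem identifies this line with $\det H^*(M,\rho_\theta)=\det\cE_\theta$, continuously in $\theta$. We require the resulting orientation to be the homology orientation. Other conventions in the literature differ from this one by a sign depending only on the Betti numbers. We record two properties. The first follows from the definition, and the second from the multiplicativity of torsion.

\medskip

\noindent{\bf (S1)} If $\cE_\theta$ is invertible, its sign is the sign of $\rho_\theta(\tor_{M,v})$.

\noindent{\bf (S2)} Suppose two based real complexes of Euler characteristic zero differ by an acyclic based subcomplex or quotient with positive torsion. Then the induced isomorphism in cohomology preserves the orientations of the determinant lines.

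\medskip

Turaev's theorem states that $\tor_{M,v}$ depends only on the Euler structure and the homology orientation, and is $H$-equivariant. In our notation,
\begin{equation}
\tor_{M,\si\otimes E_h}=h^{-1}\tor_{M,\si}.
\label{eq: equivt}
\end{equation}
The direction of the action can be checked on $S^1\times S^2$, with $t$ the class of $S^1$. The fields $\pm\pa_t$ have $c_1=t^{\pm2}$ and, by (\ref{eq: zeta}) below, torsion $(1-t^{\pm1})^{-2}$.

\subsection{Fibrations}
\label{ss: fib}
Suppose $t:M\to\bR/\bZ$ is a fibration with connected fiber $\Sigma$, and $v$ is a lift of $\pa_t$. Choose a descending gradient field on the fiber $t=0$. Spread it by the flow of $v$ over $0\le t\le1/2$, cut it off outside this region, and add $-\sin(2\pi t)v$. Each critical point $p$ of index $j$ on $\Sigma$ gives zeros of indices $j$ and $j+1$, joined by the arc $p\times[0,1/2]$.

Deform $-\sin(2\pi t)$ linearly to $1$. This homotopy vanishes exactly along those arcs, and it ends at a field homotopic to $v$. In the resulting {\em paired bases}, the Morse complex is the mapping cone of $1-\Phi$. Here $\Phi=(\Phi_j)$ is the chain map induced on $C_*(\Sigma,\bZ[H])$ by the time one flow of $v$. Hence
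\begin{equation}
\tor_{M,v}=\zeta:=\prod_j\det(1-\Phi_j)^{(-1)^{j+1}}.
\label{eq: zeta}
\end{equation}
The homology orientation for which (\ref{eq: zeta}) holds with the sign $+$ will be called the {\em fibered} one.

The same construction applies to fibered pairs. The function $\zeta$ is multiplicative in exact sequences, and it is $1$ for a circle with trivial monodromy.

\subsection{The torsion and the Seiberg-Witten invariant}
Here is our main result. Its new content is the non-orientable case.

\begin{theorem}
Let $M$ be a closed, connected, homologically oriented $3$-manifold, orientable or not, and let $0\ne[\theta]\in H^1(M,\bR)$. Then for every $spin^c$ structure $\si$ the torsion has an expansion in $\Lambda_\theta(H)$, and
\[
\sw^\theta_{M,\si}=\tor_{M,\si}.
\]
\label{th: main}
\end{theorem}

The modified invariants of \cite{Ni} are defined as follows. For $b_1>1$ no modification is made. For $b_1=1$, the coefficient of $\sw^0$ at a $spin^c$ structure $\si$ is taken from $\sw^\theta$ if $\theta(c_1(\si))\le0$, and from $\sw^{-\theta}$ otherwise. The same rule, applied to the two expansions of the torsion, gives $\tor^0$. These definitions make sense on any $M$. The case $b_1=0$ occurs only for orientable manifolds, and there the following corollary is the theorem of \cite{Ni}.

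\begin{corollary}
$\sw^0_M=\tor^0_M$ for every closed, connected $3$-manifold $M$.
\end{corollary}

\section{Fibration and gluing formul{\ae}}

\subsection{The invariant of a fibered manifold}

\begin{proposition}
In the situation of \S\ref{ss: fib}, with the fibered homology orientation,
\[
\sw^{dt}_{M,v}=\zeta\quad\mbox{in }\Lambda_{dt}(H).
\]
\label{prop: fib}
\end{proposition}

\pf Fix $h\in H$, let $k=dt(h)\in\bZ$, and work with $S_v\otimes E_h$. All constants below are independent of the large parameter $L$.

\step{1} {\em The equations as a gradient flow.} Choose metrics $g_t$ of equal total area on the fibers $\Sigma_t$. By Moser's theorem we may assume that $v$ preserves their area densities. Give $M$ the metric $L^2dt^2+g_t$, with $v$ orthogonal to the fibers, and set $z=Lt$. The fibers are minimal, so $dz$ is coclosed and $D_A=c(dz)\nabla_z+D_\Sigma$. Take $\omega=r\,dz$, where
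\begin{equation}
r\,{\rm Area}(\Sigma)>\pi(\chi(\Sigma)+2k).
\label{eq: cham}
\end{equation}
This is the chamber of $dt$.

The eigenbundles of $c(dz)$ are $E_h$ and $E_h\otimes T\Sigma$, and we write $\phi=(\alpha,\beta)$ accordingly. We identify $A$ with the connection it induces on $E_h$. A configuration on $M$ restricts to a triple $X=(A,\xi,\phi)$ on each fiber. Let $\nabla_zX$ be its $z$-derivative in temporal gauge. Define
\[
f_t(X)=\int_{\Sigma_t}\xi\bigl(|\alpha|^2-|\beta|^2-\lan B_A,dz\ran-r\bigr)+\lan c(dz)D_\Sigma\phi,\phi\ran.
\]
After multiplication by $\gamma^{-1}$, the equation $\cF=0$ becomes
\begin{equation}
\nabla_zX+\grad f_t(X)=L^{-1}Q,
\label{eq: flow}
\end{equation}
with $Q=\eta_t$. Here $\eta_t$ is a $1$-form on $\Sigma_t$ that comes from the curvature of the vertical tangent bundle, and is independent of $L$ and $X$. For any $Q$, integrating $\frac{d}{dz}f_t(X)$ around the circle gives
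\begin{equation}
\oint\|\grad f_t\|^2dz=L^{-1}\oint G\,dz,\qquad G=(\pa_tf_t)(X)+\lan\grad f_t,Q\ran.
\label{eq: en}
\end{equation}

\step{2} {\em Vortices.} A critical point of $f_t$ with $\xi=0$ satisfies
\[
D_\Sigma\phi=0,\qquad|\alpha||\beta|=0,\qquad\lan B_A,dz\ran=|\alpha|^2-|\beta|^2-r.
\]
Unique continuation and (\ref{eq: cham}) force $\beta=0$ and $\alpha\not\equiv0$. We call these points {\em vortices}. The function $f_t$ vanishes on them.

On an oriented surface, the zero divisor is a bijection from vortices modulo gauge to effective divisors of the given degree \cite{Br,KW}. For a non-orientable fiber, apply this on the orientation cover. An invariant divisor gives a vortex that is isomorphic to its conjugate pullback under the deck transformation. The isomorphism is unique, because vortices have trivial stabilizer. It is therefore an involution, and the vortex descends. So in all cases the moduli space is $\Sym^k\Sigma_t$, which is empty for $k<0$.

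The operator $\Theta$ of Lemma \ref{lemma: model} is the gauge fixed linearization of the vortex equations, and the lemma shows that it is onto. Hence the moduli spaces form a smooth fiber bundle $\cV\to\bR/\bZ$ with compact fibers. Its vertical tangent spaces are $\ker\Theta=\ker\cH$, and $f_t$ is Morse-Bott along the vortices.

Put $X$ in Coulomb gauge on $\Sigma_t$, relative to a fixed connection on $E_h\to M$. In this gauge the vortices form a finite dimensional submanifold, which is compact modulo the harmonic gauge transformations. If $X$ is within a small $L^2$ distance $\delta$ of it, write
\[
X=Y+n,\qquad Y=\Pi X\mbox{ the nearest vortex}.
\]
Undoing the gauge transformation makes $\Pi$ gauge equivariant. Let $\|\cdot\|_0$ and $\|\cdot\|_1$ be the $L^2$ and $L^2_1$ norms on the fiber. The nonlinear part of $\grad f_t(Y+n)$ is pointwise quadratic in $n$, and $\|n\|^2_{L^4}\le C\|n\|_0\|n\|_1$ on a surface. For small $\delta$, the Morse-Bott property therefore gives
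\begin{equation}
C^{-1}\|n\|_1\le\|\grad f_t(X)\|_0\le C\|n\|_1.
\label{eq: mb}
\end{equation}
Let $\cU$ be the open set of configurations on $M$ for which $\|n\|_0<\delta$ on every fiber.

\step{3} {\em For large $L$, all monopoles lie in $\cU$.} By (\ref{eq: max}) the monopoles satisfy local $C^\infty$ bounds modulo gauge, uniformly in $L$. So $G$ is bounded, and $\oint\|\grad f_t\|^2dz\le C$ by (\ref{eq: en}).

Take monopoles with $L\to\infty$, centered at arbitrary fibers. A subsequence converges to a bounded gradient line of finite energy on a product $\Sigma\times\bR$, with $\xi=0$. At both ends this line accumulates at vortices, where $f=0$. Hence it is a constant vortex, and the claim follows.

\step{4} {\em A deformation.} Choose a connection on $\cV\to\bR/\bZ$ whose return map $\Psi$ has nondegenerate fixed points. For a vortex $Y$ on $\Sigma_t$, let $p_t(Y)$ be the $t$-derivative of a horizontal path of vortices through $Y$, taken orthogonal to the gauge orbit. On $\cU$ consider (\ref{eq: flow}) with
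\[
Q=Q_s=(1-s)\eta_t+s\,p_t(\Pi X),\qquad0\le s\le1.
\]
The term $Q_s$ is pointwise bounded. It is a smooth $L^2$-valued function of $X\in L^2_{1/4}(\Sigma_t)$. The restriction map from $L^2_1(M)$ to continuous paths in $L^2_{1/4}(\Sigma_t)$ is compact. So this is a homotopy of oriented Fredholm sections.

Let $Y(t)$ be a path of vortices. The cubic polynomial $n\mapsto f_t(Y(t)+n)$ has no constant or linear term, and neither does its $t$-derivative. For a horizontal path this derivative is the function $G_1$ associated with $Q_1$ by (\ref{eq: en}). Also $G_s-G_1=\lan\grad f_t,Q_s-Q_1\ran$. Using $\|n\|_0\le\delta$ and $\|n\|^3_{L^3}\le C\|n\|_0^2\|n\|_1$, we obtain
\begin{equation}
|G_s|\le C\|n\|_1,\qquad|G_1|\le C\|n\|_1^2.
\label{eq: G}
\end{equation}
By (\ref{eq: en}), (\ref{eq: mb}) and the Cauchy-Schwarz inequality, every solution in the closure of $\cU$ satisfies
\begin{equation}
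\oint\bigl(\|n\|_1^2+\|\nabla_zX\|_0^2\bigr)dz\le C/L.
\label{eq: small}
\end{equation}
Differentiate the Coulomb condition in $z$. The $z$-derivative of $X$ in Coulomb gauge differs from $\nabla_zX$ by an error of order $L^{-1}$ and an infinitesimal gauge transformation. Modulo constants, the latter has $L^2_1$ norm at most $C(\|\nabla_zX\|_0+L^{-1})$. Hence
\[
\Bigl|\frac{d}{dz}\|n\|_0\Bigr|\le C\bigl(\|\nabla_zX\|_0+L^{-1}\bigr)\bigl(1+\|n\|_1\bigr).
\]
Integrating over intervals of length one gives $\sup_z\|n\|_0\le CL^{-1/2}$. So for large $L$ no solution approaches the boundary of $\cU$.

For fixed $L$, (\ref{eq: small}) bounds the solutions in $L^2_1(M)$ modulo gauge. The nonlinear terms are compact, so ellipticity shows that the solution set of the homotopy is compact. We may therefore compute the degree at $s=1$.

At $s=1$, the second inequality in (\ref{eq: G}) gives $\oint\|n\|_1^2\le CL^{-1}\oint\|n\|_1^2$. So $n\equiv0$ for large $L$, and the equation says that $X$ is a horizontal section of $\cV$. Conversely, a horizontal section lifts to a solution that is unique up to gauge. The Euler class of its line bundle is the class of the $1$-cycle traced by its divisors. Thus the solutions are exactly the fixed points of $\Psi$ whose cycle has class $h$.

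\step{5} {\em The signs.} At one of these solutions, add $\lambda\cK_{dz}$ to the linearization, with $0\le\lambda\le1$. By Lemma \ref{lemma: model} we get, after multiplying by $\gamma^{-1}$,
\[
\nabla_z+\cH_t+\lambda\Gamma+L^{-1}R_t,
\]
where $R_t$ is uniformly bounded on $L^2(\Sigma_t)$. The coefficients of $\cH_t$ vary at a rate $O(1/L)$ in $z$.

Decompose this operator along $\ker\cH_t\oplus(\ker\cH_t)^\perp$. On the second summand $\cH_t+\lambda\Gamma$ is self-adjoint with a uniform spectral gap. So the corresponding block has a uniformly bounded inverse for large $L$. The off-diagonal blocks are $O(1/L)$, and $\Gamma=1$ on the first summand. Eliminating the invertible block leaves
\[
L^{-1}\bigl(J+L\lambda+O(1/L)\bigr),
\]
where $J$ is the linearization of the equation for horizontal sections of $\cV$.

The monodromy of the ordinary differential operator $J+\Lambda$ is $e^{-\Lambda}d\Psi$. Since $\det(1-d\Psi)\ne0$, the solution is nondegenerate. Its sign is ${\rm sign}\det(1-d\Psi)$ times the sign of the operator at $\lambda=1$.

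At $\lambda=1$ we have $(\cH_t+\Gamma)^2\ge1$, and this remains true when $\alpha$ is scaled to zero. So for large $L$ this operator can be deformed through invertible operators to $\cE_{dz}\oplus(D_A+1)$. By (S1), its sign is that of $\rho_{Ldt}(\zeta)$, which tends to $1$ as $L\to\infty$. Hence each solution counts with its fixed point index.

\step{6} {\em The count.} Let $\rho$ be a complex character of $H$. It defines a local system on $\cV$, whose fiber at a divisor is the tensor product of the fibers at its points. By the Lefschetz-Hopf theorem,
\[
\sum_{dt(h)=k}\ssw^{dt}_M(S_v\otimes E_h)\,\rho(h)
\]
is the Lefschetz number of the monodromy on $H_*(\Sym^k\Sigma,\rho)$. This space is the $k$-th graded symmetric power of $H_*(\Sigma,\rho)$, as in \cite{Mac}. The generating series of these Lefschetz numbers in a variable $u$ is therefore $\prod_j\det(1-u\rho(\Phi_j))^{(-1)^{j+1}}$. Characters separate the elements of $\bZ[H]$, so the proposition follows. \epf

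\subsection{Gluing along tori}
\label{ss: glue}
Let $T$ be a flat torus with a parallel orthonormal coframe $dx,dy$, such that {\em the orbits of $\pa_x$ are dense}. On $T\times\bR$, with $\bR$-coordinate $z$ and $\omega=dx$, the equations (\ref{eq: sw}) have a solution $(A_0,\phi_0)$ with $\phi_0$ parallel and $q(\phi_0)=dx$. We call it the {\em vacuum}. The reflection $z\mapsto-z$ lifts uniquely to a symmetry of the vacuum. The {\em energy} of a monopole is $\int|\nabla_A\phi|^2+|B_A|^2$.

\begin{lemma}
A monopole on $T\times\bR$ with $\omega=dx$, bounded spinor and finite energy is isomorphic to the vacuum.
\label{lemma: vac}
\end{lemma}

We prove this in the Appendix. Now let $W$ be a compact $3$-manifold with no closed components, and suppose that each boundary component is identified with $T$. Let $\theta$ be a closed $1$-form and $v$ a unit vector field on $W$, equal to $dx$ and $\pa_x$ near $\pa W$.

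Suppose a closed connected manifold $M$ is obtained by gluing the boundary components in pairs, using their identifications with $T$. Then $\theta$ and $v$ descend to $M$. Since $H^*(T,\rho_\theta)=0$, the map $\iota:W\to M$ induces an isomorphism
\begin{equation}
H^*(M,\rho_\theta)\cong H^*(W,\rho_\theta).
\label{eq: res}
\end{equation}
Fix an orientation of $\det H^*(W,\rho_\theta)$. Through (\ref{eq: res}) it gives a homology orientation of $M$.

\begin{proposition}
One can associate to these data a series $Z_W\in\Lambda_\theta(H_1(W))$, multiplicative under disjoint unions, such that for every gluing as above
\[
\sw^\theta_{M,v}=\iota_*Z_W.
\]
\label{prop: glue}
\end{proposition}

\pf Choose a metric that is a product near $\pa W$, and attach cylindrical ends to form $W^*$. Let $M_L$ be $M$ with necks $T\times[-L,L]$ inserted. We make all choices separately on each component of $W$.

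On the ends $dx=\pm*d(z\,dy)$. Cutting off the primitive extends $dx$ to a coclosed form on $W^*$. Add a generic term $*db$ as in Lemma \ref{lemma: trans}, and call the result $\omega$. On $M_L$ we use the same form, with $b$ cut off near the middle of each neck. Then $\int_{M_L}\lan\omega,\theta\ran\to+\infty$, so for any fixed $\si$ we are eventually in the chamber of $\theta$.

For $h\in H_1(W)=H^2(W,\pa W;\bZ^o)$, the bundle $S_v\otimes E_h$ is identified with that of the vacuum on the ends. On $W^*$ we consider the monopoles that differ from the vacuum by $L^2_1$ terms there. By (\ref{eq: mass}), the operators
\begin{equation}
\cL_{A,s\phi}+(1-s)\cK_\theta,\qquad0\le s\le1,
\label{eq: path}
\end{equation}
have invertible limits on the ends, so they are Fredholm.

On the ends $[d_\theta,\iota_{\pa_x}]=\pa_x-1$, which is invertible on each torus. This gives a contraction of both the smooth and the $L^2$ twisted de Rham complexes of an end. Hence the $L^2$ kernel and cokernel of $\cE_\theta$ are identified with $H^*(W,\rho_\theta)$ by restriction. So the operators (\ref{eq: path}) have index $\chi(W)=0$, and their determinant lines are oriented. We let $Z_W$ be the sum of the terms $\pm h$ over all monopoles on $W^*$ modulo gauge.

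\step{1} {\em Compactness.} Fix $C_0$, and consider the monopoles on $W^*$, or on the manifolds $M_L$, with $\theta(h)\le C_0$. By (\ref{eq: max}), $\phi$ and $B_A$ are uniformly bounded. Pairing (\ref{eq: wz}) with $\phi$ gives
\begin{equation}
\int|\nabla_A\phi|^2+|B_A|^2=-\int\Bigl(\tfrac14\scal|\phi|^2+\lan B_A,\omega-\theta\ran\Bigr)-\int\lan B_A,\theta\ran.
\label{eq: energy}
\end{equation}
Both $\scal$ and $\omega-\theta$ are uniformly bounded in $L^1$. By (\ref{eq: cw}), the last term is $2\pi\theta(h)$ plus a constant. So the energies are bounded.

Local compactness and Lemma \ref{lemma: vac} now show the following. For every $\epsilon>0$ there is an $R$ such that all these monopoles are locally $\epsilon$-close to the vacuum in $C^1$, at distance at least $R$ from $W$. In particular they are irreducible.

On this region the component $\alpha$ of $\phi$ in the $+1$ eigenspace of $c(dx)$ has no zeros. Use the gauge in which $\alpha$ is a positive multiple of $\phi_0$, and write $A=A_0+a$. Repeat the integration (\ref{eq: energy}) over this region alone. Since $\lan B_A,dx\ran$ is the divergence of an expression linear in $a$, the energy of the region is bounded by boundary terms $O(\epsilon)$ plus $C\int|\omega-dx|$. It therefore tends to zero as $R\to\infty$, uniformly in $L$.

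In our gauge we have
\[
|a|\le C|\nabla_A\phi|,\qquad|\phi-\phi_0|\le C|q(\phi)-dx|,\qquad*da=B_A.
\]
Pairing (\ref{eq: wz}) with $i\alpha$ also gives $d^*(|\alpha|^2a)=-\lan c(B_A)\phi,i\alpha\ran$. Interior elliptic estimates then show that $(a,\phi-\phi_0)$ is uniformly small in $L^2_1$ on the whole region at distance at least $R+1$ from $W$.

Combine this with compactness on bounded sets. First, the monopoles on $W^*$ with $\theta(h)\le C_0$ form a compact set, which is finite by Lemma \ref{lemma: trans}. Hence $Z_W\in\Lambda_\theta(H_1(W))$.

Second, for a monopole $X$ on $W^*$, let $X_L$ be the configuration on $M_L$ obtained by cutting it off to the vacuum near the middle of the necks. Then every sequence of monopoles on $M_L$, with $L\to\infty$ and $\theta(h)\le C_0$, has a subsequence whose $L^2_1$ distance to $X_L$ tends to zero modulo gauge, for some $X$.

\step{2} {\em Gluing.} We have $\|\cF(X_L)\|_{L^2}\to0$. Patch the inverse of $\cL_X$ using cutoffs with gradient $O(1/L)$. This gives an inverse of $\cL_{X_L}$ that is bounded from $L^2$ to $L^2_1$ uniformly in $L$. The nonlinear term is quadratic, and the multiplication $L^2_1\times L^2_1\to L^2$ is uniformly bounded. By the contraction principle, the slice at $X_L$ contains exactly one solution in a ball of fixed radius. This solution is nondegenerate, and its distance to $X_L$ tends to zero.

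The operator $\Delta+2|\phi|^2$ at $X_L$ is also uniformly invertible, so every configuration close to $X_L$ can be moved into this slice. By Step 1, for large $L$ we obtain a bijection between the monopoles with $\theta(h)\le C_0$ on $W^*$ and those on $M_L$. It sends the class $h$ to $\iota_*h$.

\step{3} {\em Signs.} We apply linear gluing \cite[Chap.~3]{D2} to the path (\ref{eq: path}). For large $L$ it gives a continuous isomorphism between the determinant lines on $W^*$ and on $M_L$. At invertible operators it preserves the canonical orientations.

At $s=0$ this isomorphism cuts off the $L^2$ harmonic forms of $d_\theta$ and projects them to harmonic forms on $M_L$. The resulting change on $W$ tends to zero as $L\to\infty$. So on cohomology it converges to (\ref{eq: res}), which preserves orientations by our choice. Corresponding monopoles therefore have the same sign. Since $C_0$ was arbitrary, the proposition follows. \epf

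\section{Seiberg-Witten $=$ Reidemeister-Turaev torsion}

\subsection{Topological preliminaries}
Every closed connected $3$-manifold has an open book decomposition. In the non-orientable case this is due to Berstein and Edmonds \cite{BE}; see also \cite{MO}. The page $P$ is a compact connected surface, and the monodromy is the identity near $\pa P$. The map $H_1(P)\to H$ is onto.

One can plumb a Hopf band along any properly embedded arc $a\subset P$; see \cite{Oz} for the non-orientable case. This changes the open book only inside a ball around $a$. It adds a band to $P$ at the ends of $a$, in such a way that the union of $a$ and the core of the band is two-sided. If $a$ joins two binding components, they merge.

Suppose instead that both ends of $a$ lie on one component $B$. They divide $B$ into arcs $k_1,k_2$, oriented along $B$. Orient $a$ so that $\ell=k_1a$ is a loop. The core of the band is homotopic to $a$ in $M$, relative to its ends. Following the new boundary gives two rules, in additive notation.

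\medskip

\noindent$\bullet$ If $\ell$ is two-sided in $P$, then $B$ splits into two components, of classes $[\ell]$ and $[B]-[\ell]$.

\noindent$\bullet$ If $\ell$ is one-sided, the new boundary component is the single loop $k_2a^{-1}k_1^{-1}a^{-1}$, of class $[B]-2[\ell]$.

\begin{lemma}
If $[\theta]\ne0$, then $M$ has an open book with exactly two binding components which, suitably oriented, represent the same class $K\in H$, with $\theta(K)>0$.
\label{lemma: book}
\end{lemma}

\pf First make the binding $B$ connected. If $P$ is orientable, $B$ is null-homologous. Otherwise $P$ is a disk with M\"obius bands attached by boundary sum. Then $[B]=2\sum[\ell_j]$, where the $\ell_j$ are their suitably oriented cores. Plumb along a cocore of each M\"obius band. By the second rule, the new binding is connected and null-homologous.

Since $H_1(P)\to H$ is onto, the page contains a simple closed curve $\ell$ with $\theta(\ell)\ne0$. If $\ell$ is one-sided, replace it by the boundary of its neighborhood. Isotope $\ell$ so that it meets $B$ in an arc, and plumb along the rest of $\ell$. By the first rule, the two new components have classes $[\ell]$ and $-[\ell]$. \epf

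\subsection{Proof of the main result}
Take an open book as in Lemma \ref{lemma: book}, and write
\[
M=V_1\cup N\cup V_2.
\]
Here the $V_j$ are solid tori around the binding, and $N$ is the mapping torus of the monodromy.

\step{1} {\em The gluing data.} On $\pa V_j=\pa_jP\times S^1$, let $\lambda$ be the boundary of the page, oriented so as to represent $K$. Let $\mu$ be the circle direction of the mapping torus, which is a meridian of $V_j$. Use the basis $(\lambda,\mu)$ to identify both tori with one torus $T$.

The two restrictions of $[\theta]$ to $T$ agree, since $\theta(\lambda)=\theta(K)>0$ and $\theta(\mu)=0$. Choose a flat metric on $T$ for which this class is represented by a unit parallel form $dx$, whose dual field has irrational slope. Represent $[\theta]$ by a form equal to $dx$ near both tori.

On $N$ take the suspension field, which is $\pa_\mu$ near the boundary. On $V_j$ take the field $\pa_\lambda$. In a collar of each boundary component, join the field to $\pa_x$ by a path of nonzero $T$-invariant fields. Since $S^2$ is simply connected, the choice of path is irrelevant up to homotopy. Call the result $v$.

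The pair $(P,\pa_1P)$ has a handle decomposition with only $1$-handles. Let $\Phi$ be the square matrix over $\bZ[H_1(N)]$ by which the time one flow acts on its chain complex, and set
\[
{\mathcal A}=\det(1-\Phi)\in\bZ[H_1(N)].
\]
This is the $\zeta$ function of the pair. We orient $\det H^*(N,\rho_\theta)$ using the paired bases of $(N,\pa_1N)$. This does not depend on the decomposition of $P$, since the sign of these bases is characterized by giving the torsion $+{\mathcal A}\neq0$. The solid tori are acyclic for $\rho_\theta$, and we give their determinant lines the canonical orientation.

\step{2} {\em The torsion of $M$.} Carry out the construction of \S\ref{ss: fib} on the three pieces. On $P$ use a gradient field with only saddles, flowing from $\pa_2P$ to $\pa_1P$. On the meridian disks of $V_1$ use a sink, and on those of $V_2$ a source. Near the tori keep the normal component of these fields and cut off the tangential one.

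The fields fit together to a gradient field on $M$. Cancelling its zeros along the paired arcs gives a field which is homotopic to the suspension field on each piece and is $T$-invariant near the tori. It is therefore homotopic to $v$.

The Morse complex is filtered by $V_1\subset V_1\cup N\subset M$. The three graded pieces are two-term complexes, with differentials
\[
1-K:C_1\to C_0,\qquad1-j_*\Phi:C_2\to C_1,\qquad1-K:C_3\to C_2,
\]
where $j$ denotes inclusion into $M$. The class $K$ has infinite order, so $1-K$ is nonzero in each field summand of the ring of fractions. In a given summand, the complex is thus acyclic exactly when $j_*{\mathcal A}\neq0$. In either case
\begin{equation}
\tor_{M,v}=\frac{j_*{\mathcal A}}{(1-K)^2},
\label{eq: torM}
\end{equation}
for the homology orientation given by the paired bases. As $\theta(K)>0$, this fraction has an expansion in $\Lambda_\theta(H)$.

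At $\rho_\theta$, each of the two outer pieces is acyclic with torsion $(1-e^{-\theta(K)})^{-1}>0$. By (S2), the homology orientation used in (\ref{eq: torM}) is the one induced by (\ref{eq: res}).

\step{3} {\em The other gluing.} Glue the two boundary components of $N$ to each other, and glue $V_1$ to $V_2$. We obtain closed manifolds $M'$ and $M''=S^1\times S^2$. Both are fibered, and on both of them $v$ is homotopic to the suspension field.

The fiber of $M'$ is $P$ with its two boundary circles identified. Invariant circles contribute $1$ to $\zeta$, so the $\zeta$ function of $M'$ is $\iota_*{\mathcal A}$. The complexes of $M'$, of $(N,\pa N)$ and of $(N,\pa_1N)$ differ by complexes of tori, which are acyclic at $\rho_\theta$ with torsion $1$. By (S2), the orientation induced on $M'$ by (\ref{eq: res}) is the fibered one. The same holds for $M''$ by (S1), since its $\zeta$ function $(1-K)^{-2}$ is positive at $\rho_\theta$.

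On $M'$ the class $[\theta]$ is nonzero on $\lambda$, while the fibration class vanishes on $\lambda$. Hence $b_1(M')>1$, and the invariant of $M'$ does not depend on the chamber. On $M''$ the class $[\theta]$ is a positive multiple of the fibration class. Propositions \ref{prop: fib} and \ref{prop: glue} now give
\begin{equation}
\iota_*Z_N=\sw^\theta_{M',v}=\iota_*{\mathcal A},\qquad
\iota_*Z_{V_1\sqcup V_2}=\sw^\theta_{M'',v}=(1-K)^{-2}.
\label{eq: two}
\end{equation}

\step{4} {\em Conclusion.} The kernel of $H_1(N)\to H_1(M')$ is generated by the difference of the two copies of $\lambda$ and the difference of the two copies of $\mu$. Both vanish in $H$, by our choice of open book. So $j_*:H_1(N)\to H$ factors through the image of $H_1(N)$ in $H_1(M')$. Likewise $H_1(V_1\sqcup V_2)\to H$ factors through $H_1(M'')$.

All these maps preserve the periods of $\theta$, so they extend to the Novikov rings. Apply Proposition \ref{prop: glue} to $W=N\sqcup V_1\sqcup V_2$, glued so as to give $M$. By (\ref{eq: two}) and (\ref{eq: torM}),
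\[
\sw^\theta_{M,v}=j_*Z_N\cdot j_*Z_{V_1\sqcup V_2}=\frac{j_*{\mathcal A}}{(1-K)^2}=\tor_{M,v}.
\]
By (\ref{eq: equiv}) and (\ref{eq: equivt}), the equality holds for every $spin^c$ structure. Both sides change sign with the homology orientation, so it holds for either one. This proves Theorem \ref{th: main}. \epf

\section{Final comments}
On an oriented manifold with $b_1=1$, the wall crossing term grows linearly with $c_1(\si)$. In the non-orientable case it is bounded, and it is governed by the orientation character $w:H\to\{\pm1\}$.

\begin{corollary}
If $M$ is non-orientable and $b_1(M)=1$, then
\[
\sw^\theta_{M,\si}-\sw^{-\theta}_{M,\si}=\pm\sum_{h\in H'}h,
\]
where $H'$ is one of the two cosets of $\ker w$.
\end{corollary}

\pf Take $\theta$ integral and primitive. By Theorem \ref{th: main}, the left side is the difference of the two expansions of the torsion, so it depends only on the poles of the torsion.

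Along a family of characters $\rho\,u^\theta$, the torsion is either zero or a unit times $p_1/(p_0p_2)$. Here $p_j$ is the order of the $j$-th twisted homology module over $\bC[u^{\pm1}]$. Poles can therefore occur only where the twisted $H_0$ or $H_3$ is nonzero, that is, at the characters $1$ and $w$.

The groups $H_0,\dots,H_3$ of $M$ with coefficients in $\bZ$ and in $\bZ^o$ are, respectively,
\[
\bZ,\ H,\ \bZ/2,\ 0\qquad\mbox{and}\qquad\bZ/2,\ \Tors H,\ \bZ,\ \bZ.
\]
In each case the first order term of the differential between the two free parts is multiplication by $\pm(u-1)$. So both poles are simple. The residue is, up to sign, the alternating product of the orders of the torsion subgroups, which is $|\Tors H|/2$. By Fourier inversion, the coefficient of $h$ in the difference is $\pm\frac12(1\pm w(h))$, with signs independent of $h$. \epf

For example, the twisted $S^2$-bundle over the circle has $\sw^{dt}_{M,v}=(1-t^2)^{-1}$, while $S^1\times\bR P^2$ has $\sw^{dt}_{M,v}=(1-t)^{-1}$.

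We have treated only closed manifolds. The torsion is also defined when the boundary consists of tori and Klein bottles, and we do not prove a version of Theorem \ref{th: main} in that setting. A flat Klein bottle has no parallel field with dense orbits, so Lemma \ref{lemma: vac} would need a replacement.

\appendix

\section{Proofs of the technical lemmas}

\noindent{\bf Proof of Lemma \ref{lemma: model}.}\hspace{.3cm} Take a local frame with $e_3=\pa_z$, and write $c_j=c(e_j)$. Then $c_3c_1=ic_2$, $c_3c_2=-ic_1$ and $c_2\alpha=ic_1\alpha$. The coefficient of $\pa_z$ in $\cL$ is
\[
\gamma(a,\xi,\psi)=\bigl(*(dz\wedge a)-\xi\,dz,\;a_3,\;c_3\psi\bigr),
\]
so $\cK_{dz}=\gamma\Gamma$. The components of $\cH(a,\xi,\psi)$ are
\[
\begin{array}{rl}
a_1:&-\pa_1a_3-\pa_2\xi-2\lan c_2\alpha,\psi^-\ran,\\
a_2:&-\pa_2a_3+\pa_1\xi+2\lan c_1\alpha,\psi^-\ran,\\
\psi^+:&D_\Sigma\psi^-+(\xi+ia_3)\alpha,\\[1ex]
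\xi:&-\pa_1a_2+\pa_2a_1+2\lan\alpha,\psi^+\ran,\\
a_3:&\pa_1a_1+\pa_2a_2+2\lan i\alpha,\psi^+\ran,\\
\psi^-:&-D_\Sigma\psi^++(a_2c_1-a_1c_2)\alpha.
\end{array}
\]
The last three rows form $\Theta$, and the first three form its adjoint.

In the squared norm of the first three rows, the cross term between $da_3$ and $d\xi$ integrates to zero. The other cross terms in the first two rows add up to
\[
4\int\lan c(d\xi+i\,da_3)\alpha,\psi^-\ran.
\]
The third row contributes $4\int\lan D_\Sigma\psi^-,(\xi+ia_3)\alpha\ran$. Since $D_\Sigma$ is skew-adjoint and $D_\Sigma\alpha=0$, these two expressions cancel. What remains is the stated formula. \epf

\noindent{\bf Proof of Lemma \ref{lemma: trans}.}\hspace{.3cm} By the Sard-Smale theorem, it suffices to prove the following. If $(\eta,u,\varphi)$ lies in the cokernel of $\cL$ at an irreducible monopole and is orthogonal to all variations $*db$, then it vanishes.

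The orthogonality says that $d\eta=0$. The cokernel equations are then
\[
du=2q(i\phi,\varphi),\qquad d^*\eta=2\lan\phi,\varphi\ran,\qquad D_A\varphi=-c(\eta)\phi+ui\phi.
\]
Apply $d^*$ to the first equation and use the third. We get $(\Delta+2|\phi|^2)u=0$, so $u=0$. Hence $q(i\phi,\varphi)=0$, which means that $\varphi$ is a real multiple of $\phi$ wherever $\phi\ne0$.

On a ball write $\eta=-df_0$. Then $\varphi-f_0\phi$ is a harmonic spinor and a real multiple of $\phi$. The multiple is locally constant where $\phi\ne0$. By unique continuation, $\varphi-f_0\phi$ is a constant multiple of $\phi$ on the whole ball. Thus $\varphi=f\phi$ and $\eta=-df$ for a globally defined function $f$.

The second equation becomes $(\Delta+2|\phi|^2)f=0$, so $f=0$. On $W^*$ the integrations by parts are valid because $|\phi|\to1$ on the ends, which puts $f$ in $L^2_1$. \epf

\noindent{\bf Proof of Lemma \ref{lemma: vac}.}\hspace{.3cm} Decompose $\phi=(\alpha,\beta)$ under the parallel involution $c(dx)$. Equation (\ref{eq: wz}) reads
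\[
\nabla_A^*\nabla_A\phi+|\phi|^2\phi-c(dx)\phi=0.
\]
Its second component gives $\Delta|\beta|^2+2|\beta|^2\le0$. Since $\beta$ is bounded, comparison with $\epsilon\cosh z$ shows that $\beta=0$. Hence $B_A=(|\alpha|^2-1)dx$.

The Dirac equation now says that $\nabla_x\alpha=0$, and that $\alpha$ is holomorphic on each plane $x={\rm const}$ of the universal cover. The orbits of $\pa_x$ are dense in $T$, so $|\alpha|$ depends only on $z$. If it vanished at some $z$, then $\alpha$ would vanish along a line in each plane, and hence everywhere. The energy would then be infinite.

So $u=\log|\alpha|^2$ is defined, and holomorphicity gives $u''=2(e^u-1)$. Finite energy forces $u\to0$ along sequences tending to $+\infty$ and to $-\infty$. The equation allows neither a positive maximum nor a negative minimum, so $u\equiv0$. Then (\ref{eq: max}) gives $\nabla_A\phi=0$, and the monopole is the vacuum. \epf

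\end{document}
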